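\documentclass{amsart}
\usepackage[margin=.8in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\POS}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\elr}{elr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Homology Forces Extreme Nonnegative Quadratics of High Local Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

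\begin{abstract}
The extreme local rank of a simplicial complex measures the complexity of the extreme nonnegative quadratics on its Stanley-Reisner variety.
Shu proved that it is at least $d$ for a combinatorial $d$-manifold, and conjectured that a complex of extreme local rank $1$ has no cohomology above degree $1$.

We prove this conjecture and extend it to every rank: if a complex has extreme local rank $r\ge 1$, then none of its induced subcomplexes has cohomology above degree $3r-2$.
This is optimal up to the factor $3$.
For clique complexes, which are the setting of positive semidefinite matrix completion, we replace $3r-2$ by $r$.
We do the same for sequentially Cohen-Macaulay complexes, where $r$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

Consider the partial symmetric matrices whose principal submatrices are positive semidefinite (PSD) on every face of a simplicial complex $\Delta$.
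They form a convex cone $\POS(\Delta)$.
We show that if the extreme rays of this cone have low rank on the faces of $\Delta$, then $\Delta$ has no homology in high degrees.

\subsection{Motivation and Existing Results}

Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} showed that every element of $\POS(\Delta)$ has a PSD completion exactly when $\Delta$ is chordal.
By Fr\"oberg's theorem \cite{Froberg}, this is the same as asking that no induced subcomplex have homology in positive degree.
Blekherman, Sinn and Velasco \cite{BSV} extended this link between sums of squares and Castelnuovo-Mumford regularity to other real varieties.
Their rank bounds concern the dual of the sum-of-squares cone.

To study $\POS(\Delta)$ itself, Shu \cite{Shu} introduced the \emph{extreme local rank} $\elr(\Delta)$.
He bounded it above by the chordal deficiency, and showed that it is at most $1$ for thickened graphs, a fact he applied to approximate completion in \cite{Shu2}.
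In the other direction, the boundary $S_d$ of a $(d+1)$-simplex has $\elr(S_d)=d$, by work of Gouveia, Kova\v{c}ec and Saee \cite{GKS}.
By pulling back extreme rays along strongly connected maps to $S_d$, Shu proved that $\elr(\Delta)\ge d$ for every connected combinatorial $d$-manifold.
He conjectured that $\elr(\Delta)=1$ implies $H^i(\Delta;\Z)=0$ for $i>1$.
We know of no earlier work that bounds the degrees in which a complex has homology by a function of its extreme local rank.

\subsection{Our Contributions}

We replace the manifold hypothesis by nonvanishing homology.
If a $d$-cycle uses a facet of the complex, then Shu's map to the sphere still gives $\elr(\Delta)\ge d$, without his connectivity assumptions.

In general, every simplex of a cycle may lie in a much larger face, and this map is not available.
We then work by induction on links.
Given a form of high local rank on the link of a face $\tau$, we add a second form on $\tau$, and use a connected set of other vertices to prevent the sum from splitting into forms of low local rank.
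A spectral sequence of Kalai and Meshulam \cite{KM} supplies a suitable face $\tau$.

\section{Preliminaries}

\subsection{Simplicial Complexes}

All complexes are finite.
We write $V=V(\Delta)$ for the vertex set, $\Delta[W]$ for the subcomplex induced on $W$, and $\Delta-W$ for $\Delta[V\setminus W]$.
The link of a face $\tau$ is $\lk\tau=\lk_\Delta\tau$, and $G+a$ means $G\cup\{a\}$.
Minimal nonfaces are subsets of $V$, so they have at least two elements.
A nonempty set $C\subseteq V$ is \textbf{connected} if $\Delta[C]$ is connected, and \textbf{dominating} if every vertex outside $C$ has a neighbor in $C$.

A complex is \textbf{chordal} if it is the clique complex of a chordal graph.
Every other complex has an induced subcomplex which is a cycle of length at least $4$, or is $S_d$ for some $d\ge1$.

\subsection{Nonnegative Quadratics and Local Rank}

Let $\VV(\Delta)=\{x\in\R^V:\supp x\in\Delta\}$ be the affine cone over the Stanley-Reisner variety.
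The cone $\POS(\Delta)$ consists of the quadratic forms which are nonnegative on $\VV(\Delta)$, regarded as functions on $\VV(\Delta)$.
For $Q\in\POS(\Delta)$, the bilinear value $Q(x,y)$ is defined when $x$ and $y$ are supported on a common face.

The \textbf{local rank} of $Q$ is its largest rank on a subspace $\R^F$ with $F\in\Delta$.
Following \cite{Shu}, $\elr(\Delta)$ is the largest local rank of an extreme ray of $\POS(\Delta)$ which is not a sum of squares, and is $0$ if $\Delta$ is chordal.
An extreme ray which is a sum of squares is the square of a linear form.

We call $Q$ a \textbf{summand} of $X$ if $0\le Q\le X$ on $\VV(\Delta)$.
In that case $X(z)=0$ implies $Q(z,y)=0$ whenever this is defined.
In particular, if $x$ and $y$ are supported on a common face and $X(x\pm y)=0$, then $Q(x)=Q(y)$.
We use these facts without comment.

\subsection{Homology of Induced Subcomplexes}

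Homology has coefficients in an arbitrary fixed field $\F$.
Let $h(\Delta)$ be the largest $d\ge1$ such that $\HH_d(\Delta[W])\ne0$ for some $W\subseteq V$, or $0$ if there is no such $d$.
Thus $h(\Delta)=0$ exactly when $\Delta$ is chordal \cite{Froberg}.
Unless $\Delta$ is a simplex, $h(\Delta)+1$ is its Leray number, which by Hochster's formula is the regularity of its Stanley-Reisner ring; see \cite{KM}.

For $d\ge1$, call $\Delta$ \textbf{$d$-minimal} if $\HH_d(\Delta)\neq0$, but $\HH_d$ vanishes on all proper induced subcomplexes.
Such a complex is connected and is not a cone.
By Mayer-Vietoris, for each of its vertices $v$, the connecting map
\begin{equation}\label{eq:inj}
\HH_d(\Delta)\longrightarrow\HH_{d-1}(\lk v)\quad\text{is injective.}
\end{equation}

\section{Results}

\subsection{Arbitrary Complexes}

\begin{thm}\label{thm:main}
If $\Delta$ is not chordal, then
\[
h(\Delta)\le 3\elr(\Delta)-2.
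\]
\end{thm}

Since the field is arbitrary, the universal coefficient theorem gives the following.
The case $r=1$ proves Shu's conjecture.

\begin{cor}
If $\elr(\Delta)=r\ge1$, then $H^i(\Delta[W];\Z)=0$ for all $W\subseteq V$ and all $i>3r-2$.
\end{cor}

\subsection{Clique Complexes}

\begin{thm}\label{thm:flag}
If $\Delta$ is the clique complex of a graph, then $h(\Delta)\le\elr(\Delta)$.
\end{thm}

\subsection{Cycles through Facets}

The next theorem contains Shu's bound for manifolds, by taking the fundamental cycle modulo $2$.

\begin{thm}\label{thm:facet}
Let $d\ge1$.
If some $d$-cycle has a nonzero coefficient on a facet of $\Delta$, then $\elr(\Delta)\ge d$.
\end{thm}

\begin{cor}\label{cor:cm}
If $\Delta$ is sequentially Cohen-Macaulay over $\F$, or if $\dim\Delta\le3$, then $h(\Delta)\le\elr(\Delta)$.
\end{cor}

\begin{remark}
Since $h(S_d)=\elr(S_d)=d$, the last two results are sharp, and the coefficient $3$ in Theorem \ref{thm:main} cannot be lowered below $1$.
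We have not been able to close this gap for arbitrary complexes.
\end{remark}

\begin{conj}
Every simplicial complex satisfies $h(\Delta)\le\elr(\Delta)$.
\end{conj}

\section{Technical Results}

\subsection{Two Facts from Linear Algebra}

\begin{lemma}\label{lem:lorentz}
Let $Y$ be a quadratic form with at most one negative eigenvalue, and let $Y(z)<0$.
Then there is a linear form $u$ such that $Y+u^2$ is PSD and vanishes at $z$.
\end{lemma}
\begin{proof}
Take $u=Y(z,\cdot)/\sqrt{-Y(z)}$.
Then $z$ is in the kernel of $Y+u^2$, and $Y\ge0$ on $\ker u$.
\end{proof}

For $Q\in\POS(\Delta)$ and $\tau\in\Delta$, define the \textbf{Schur complement} $Q/\tau\in\POS(\lk\tau)$ by
\[
(Q/\tau)(\zeta)=\min_{x\in\R^\tau}Q(x+\zeta).
\]
This was used for cone vertices in \cite{Shu}.
Completing squares in the variables of $\tau$ gives
\begin{equation}\label{eq:schur}
Q(x+\zeta)=(Q/\tau)(\zeta)+\text{a sum of squares of linear forms in $(x,\zeta)$}
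\end{equation}
for $x\in\R^\tau$ and $\zeta\in\VV(\lk\tau)$.
For $F\in\lk\tau$, the rank of $Q$ on $\tau\cup F$ is its rank on $\tau$ plus the rank of $Q/\tau$ on $F$.
If $Q$ is a square, so is $Q/\tau$.

\subsection{Witnesses}

Our induction needs more information than a lower bound on $\elr$.

\begin{definition}[Witness]
Let $s\ge1$ and $\Omega\subseteq V$.
A form in $\POS(\Delta)$ is \textbf{$(s,\Omega)$-small} if it is a square, or has local rank less than $s$, or vanishes at the basis vector $e_\omega$ for some $\omega\in\Omega$.
A \textbf{witness of order $s$} is a pair $(X,\Omega)$, with $X$ a quadratic form on $\R^V$, such that:
\begin{enumerate}
\item[(W1)] $X$ is nonnegative on $\VV(\Delta)$ and on $\R^{V\setminus\Omega}$, and has at most one negative eigenvalue.
\item[(W2)] As an element of $\POS(\Delta)$, $X$ is not a sum of $(s,\Omega)$-small forms.
\end{enumerate}
\end{definition}

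The small forms are a closed set.
Their sums form a closed cone, because the small forms of trace $1$ are a compact set.
A witness of order $s$ is also a witness of every smaller positive order.

\begin{lemma}\label{lem:witness}
\leavevmode
\begin{enumerate}
\item If $\Delta$ has a witness of order $s$, then $\elr(\Delta)\ge s$.
\item If $\Delta$ has a witness of order $s$, then it has one, $(X,\Omega)$, such that $X\ge0$ on the kernel of a linear form $\ell$ with support $\Omega$. We call such a witness \textbf{normalized}.
\item If an induced subcomplex or a link of $\Delta$ has a witness of order $s$, then so does $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $X$ as a sum of extreme forms. One of them is not small.

(2) For small $\epsilon>0$, the form $X+\epsilon\|x\|^2$ is still a witness.
So we may assume that $X$ is positive definite on $\R^{V\setminus\Omega}$.
On the $X$-orthogonal complement of this subspace, $X$ has exactly one negative eigenvalue, since $X$ is not PSD by (W2).
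Hence $X\ge0$ on a hyperplane $\ker\ell\supseteq\R^{V\setminus\Omega}$.
Shrinking $\Omega$ to the support of $\ell$ preserves (W1) and (W2).

(3) A witness for an induced subcomplex is one for $\Delta$, since small forms restrict to small forms.
If $(Y,\Omega)$ is a witness for $\lk\tau$, choose $u$ with $Y+u^2$ PSD, and let
\[
X=Y(\zeta)+\sum_{a\in\tau}(x_a+u(\zeta))^2,
\]
where $\zeta$ denotes the coordinates on the link.
On faces not containing $\tau$ we have $X\ge Y+u^2$, so (W1) holds.
Given a decomposition of $X$ into small forms, setting $x_a=-u(\zeta)$ in \eqref{eq:schur} would give one of $Y$.
\end{proof}

\section{Maps to Spheres and Cycles through Facets}

Theorem \ref{thm:facet} follows from the next statement.
The map in its proof is Shu's \cite{Shu}.

\begin{thm}\label{thm:facetwitness}
Let $d\ge1$.
If a $d$-cycle $z$ has a nonzero coefficient on a facet $F$, then $\Delta$ has a witness of order $d$.
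\end{thm}
\begin{proof}
Write $F=\{1,\dots,d+1\}$.
Let $\phi$ fix $F$ and send all other vertices to $0$.
As $F$ is a facet, $\phi$ is a simplicial map to the sphere $S_d$ on $\{0,\dots,d+1\}$.
Put
\[
\xi_a=\sum_{\phi(i)=a}x_i,\qquad X=(d+1)\sum_a\xi_a^2-\Big(\sum_a\xi_a\Big)^2,\qquad\Omega=\{1\}.
\]
By Cauchy-Schwarz, $X\ge0$ whenever some $\xi_a$ vanishes.
This gives (W1).
For (W2), we show that a summand $Q$ with $Q(e_1)>0$ is not small.

Orient $S_d$.
Suppose that $\phi$ maps a face $G$ bijectively onto the facet omitting $a$, and give $G$ the corresponding orientation.
Let $M_G$ be the matrix of $Q$ on $G$, indexed through $\phi$, with a zero row and column added in position $a$.
Its row sums are zero, because $X$ vanishes at the indicator vector of $G$.
For a symmetric matrix $M$ with zero row sums and zero row $a$, let $m_a(M)\in\F$ be the sum of the coefficients in $z$ of these faces $G$ with $M_G=M$.
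We claim that
\begin{equation}\label{eq:swap}
m_a(M)=m_b\big((a\,b)M\big)\qquad(a\ne b),
\end{equation}
where the transposition acts on rows and columns.

Let $R$ be the face of $S_d$ omitting $a$ and $b$, with a fixed orientation.
Let $f$ be the indicator cochain of the $(d-1)$-faces which map bijectively onto $R$ and on which $Q$ has matrix $M|_R$.
If a $d$-face $G$ maps onto $R$, then two of its vertices $i,i'$ have the same image, and $X(e_i-e_{i'})=0$.
So $Q$ has the same matrix on $G\setminus\{i\}$ and $G\setminus\{i'\}$, and $f(\partial G)=0$.
Any other $d$-face which contributes to $f(\partial z)$ maps onto the facet omitting $a$ or the facet omitting $b$.
Its matrix is determined by the restriction to $R$, through the row sums.
These two facets induce opposite orientations on $R$, so $f(\partial z)=0$ is equation \eqref{eq:swap}.

Applying \eqref{eq:swap} along $0,a,b,0$ gives $m_0(M)=m_0((a\,b)M)$ for distinct $a,b\in F$.
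The only face mapping onto $F$ is $F$, so $m_0$ is nonzero exactly at $M_F$.
Thus $M_F$ is invariant under all permutations of $F$.
As its row sums vanish and $Q(e_1)>0$, it has rank $d$.

It remains to exclude that $d=1$ and $Q$ is the square of a linear form $\psi$.
In that case $\psi(e_1)=-\psi(e_2)$.
The rest of a graph cycle through $F$ is a path in $\phi^{-1}(0)$, along which $\psi$ is constant and equal to both $-\psi(e_1)$ and $-\psi(e_2)$.
So $\psi(e_1)=0$, a contradiction.
\end{proof}

Applying this to an induced cycle or simplex boundary gives the base of our induction.

\begin{cor}\label{cor:base}
Every nonchordal complex has a witness of order $1$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:cm}]
We may assume that $h(\Delta)\ge1$.
Then some link $K$ has $\HH_d(K)\ne0$ for some $d\ge h(\Delta)$ \cite[Proposition 3.1]{KM}.
If $\Delta$ is sequentially Cohen-Macaulay, then $\HH_d$ vanishes on the subcomplex of $K$ generated by its facets of dimension greater than $d$ \cite{BWW}.
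So a nontrivial $d$-cycle uses a facet of $K$, and Theorem \ref{thm:facetwitness} and Lemma \ref{lem:witness} apply.

If $\dim\Delta\le3$, use Theorem \ref{thm:facet} when $h(\Delta)=3$, and Theorem \ref{thm:main}, proved below, when $h(\Delta)\le2$.
\end{proof}

\section{Clique Complexes}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Let $\Delta$ be a clique complex such that $\HH_d$ is nonzero on some induced subcomplex, where $d\ge1$.
By induction on $d$, we construct a form $X$ on $\R^V$ and vertices $a,b$ with the following properties.
\begin{enumerate}
\item $X\ge0$ on $\VV(\Delta)$, and $X$ has at most one negative eigenvalue.
\item $X(e_a)$ and $X(e_b)$ are positive, and $X$ is indefinite on $\R^{\{a,b\}}$.
\item For each summand $Q$ there is a $\mu\ge0$ with $Q(e_a)=\mu X(e_a)$ and $Q(e_b)=\mu X(e_b)$. If $\mu>0$, then $Q$ is not a square and has local rank at least $d$.
\end{enumerate}
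Some extreme summand has $\mu>0$, so this proves the theorem.
These properties pass from an induced subcomplex to $\Delta$.

For $d=1$, take an induced cycle $1,\dots,n$ with $n\ge4$, let $(a,b)=(1,3)$, and let
\[
X=(x_2+\dots+x_n)^2+x_1^2+2x_1(x_n-x_2+2x_3).
\]
This is PSD on $x_1=0$ and PSD of rank one on each edge, so every summand on the cycle is a multiple of $X$.
The product of its entries along the cycle is negative, so it is not a square.

For $d\ge2$, we may assume that $\Delta$ is $d$-minimal.
Fix a vertex $v$.
Since $\Delta$ is not a cone, some other vertices are not adjacent to $v$.
Let $C$ be a component of the graph they induce, and let $S$ be the set of vertices outside $C$ with a neighbor in $C$.
Every vertex of $S$ is adjacent to $v$, so $\Delta[S]\subseteq\lk v$.
Also $\Delta$ is the union of the proper induced subcomplexes $\Delta[C\cup S]$ and $\Delta-C$, so $\HH_{d-1}(\Delta[S])\ne0$ by Mayer-Vietoris.

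Let $Y,a,b$ be given by induction for $\Delta[S]$.
Choose $\kappa$ with $Y(e_a-\kappa e_b)<0$ and $Y(e_a)\ne\kappa^2Y(e_b)$.
By Lemma \ref{lem:lorentz}, some $H=Y+u^2$ is PSD and vanishes at $e_a-\kappa e_b$.
Write $\zeta$ for the coordinates on $S$, put $\eta=\sum_{c\in C}x_c$, and define
\[
X=Y(\zeta+\eta e_a)+\big(x_v+u(\zeta+\eta e_a)\big)^2+Mx_v\eta .
\]
On $x_v=0$ this is $H(\zeta+\eta e_a)\ge0$, and on faces containing $v$ we have $\eta=0$.
This gives (1).
For large $M$, property (2) holds for the pair $v,c$, where $c$ is any vertex of $C$.

Let $Q$ be a summand and put $\mu=Q(e_v)$.
On the cone over $\Delta[S]$ with apex $v$, write
\[
Q=Y'(\zeta)+\mu\,(x_v+\psi(\zeta))^2,
\]
where $Y'$ is the Schur complement and $\psi$ is linear.
Setting $x_v=-u(\zeta)$ shows that $Y'$ and $\mu(\psi-u)^2$ are summands of $Y$.
The second is a square, so it vanishes at $e_a$ and $e_b$ by (3).
If $\mu'$ is the constant of $Y'$ in (3), then
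\[
Q(e_i)=\mu'Y(e_i)+\mu u(e_i)^2=(\mu'-\mu)Y(e_i)+\mu H(e_i)\qquad(i=a,b).
\]

For $c,c'\in C$, the form $X$ vanishes at $e_c-e_{c'}$, at $e_c-e_a$ and at $e_c-\kappa e_b$.
As $C$ is connected and contains neighbors of both $a$ and $b$, we get $Q(e_a)=Q(e_c)=\kappa^2Q(e_b)$.
Since $H(e_a)=\kappa^2H(e_b)$, the choice of $\kappa$ forces $\mu'=\mu$.
Hence $Q(e_c)=\mu X(e_c)$ and $Q(e_v)=\mu X(e_v)$.
If $\mu>0$, then $Y'$ has local rank at least $d-1$, so $Q$ has local rank at least $d\ge2$.
This proves (3).
\end{proof}

\section{Gluing a Witness to a Face}

For a connected set $C$, let
\[
L_C=\{G\subseteq V\setminus C: G+c\in\Delta\text{ for some }c\in C\}.
\]
Throughout this section, $C$ is connected and dominating, and $\tau\subseteq V\setminus C$ is a face with $\tau\notin L_C$.
We put $\Gamma=L_C[\tau]$ and $K=\lk\tau$.
The sets $\tau$, $C$ and $V(K)$ are disjoint.
For $\Omega\subseteq V(K)$, let
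\[
\Gamma_\Omega=\{G\subseteq\tau:G+\omega\in L_C\text{ for some }\omega\in\Omega\}\subseteq\Gamma .
\]
By domination, $\Gamma$ has vertex set $\tau$, and $\varnothing\in\Gamma_\Omega$ if $\Omega\ne\varnothing$.
For a point of $\R^V$, we now write $x$ for its coordinates on $\tau$, $\zeta$ for its coordinates on $V(K)$, and $\eta$ for the sum of its coordinates on $C$.

\subsection{Models}

\begin{definition}[Model]
A \textbf{model of rank $g$ relative to $\Omega$} consists of a subspace $U\subseteq\R^\tau$, vectors $t,y\in U$, and a form $Z(x,\eta)=P(x)-2\eta b(x)+\eta^2$, with $b$ linear, such that:
\begin{enumerate}
\item[(M1)] $P$ is PSD on $\R^\tau$, $P(t)=0$, $b(t)=1$ and $\supp t=\tau$.
\item[(M2)] $Z(x,\eta)\ge0$ whenever $x\in U$ and $\supp x\in\Gamma$.
\item[(M3)] Over all $\eta\in\R$ and $x\in U$ with $\supp x\in\Gamma_\Omega$, the function $Z(x+y,\eta)$ attains a negative minimum.
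We fix a minimizer $(x_*,\eta_*)$, and vertices $\omega\in\Omega$ and $c\in C$ with $\supp x_*\cup\{\omega,c\}\in\Delta$.
\item[(M4)] Let $Q$ be a quadratic form with $0\le Q\le Z$ on $(U\oplus\R^C)\cap\VV(\Delta)$.
If $Q(x+e_c)>0$ for all $x\in U$ with $\supp x\subseteq\supp x_*$, then $Q$ has rank at least $g$ on $U$.
\end{enumerate}
If $\Omega=\varnothing$, we omit (M3), and take $y=x_*=0$ and any $c\in C$.
\end{definition}

Since $C$ is connected, any $Q$ between $0$ and $Z$ as in (M4) takes the same value at all $e_{c'}$ with $c'\in C$.

\begin{lemma}[Gluing]\label{lem:glue}
\leavevmode
\begin{enumerate}
\item If $(Y,\Omega)$ is a normalized witness of order $s$ for $K$, and there is a model of rank $g\ge1$ relative to $\Omega$, then $\Delta$ has a witness of order $s+g$.
\item If there is a model of rank $g\ge2$ relative to $\varnothing$, then $\Delta$ has a witness of order $g$.
\end{enumerate}
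\end{lemma}
\begin{proof}
We prove (1) first.
Rescale $y,x_*,\eta_*$ so that the minimum in (M3) is $-1$.
Rescale the linear form $\ell$ of the witness so that $\ell_\omega=\ell(e_\omega)$ satisfies $\ell_\omega^2>Y(e_\omega)$.
The form $Y-\ell^2$ is nonnegative on $\ker\ell$.
So by Lemma \ref{lem:lorentz}, some $H=Y-\ell^2+u^2$ is PSD and vanishes at $e_\omega$.
Put $x'=x+\ell(\zeta)y$.
For $\epsilon,\delta,M>0$, define a form at $p\in\R^V$ by
\[
X(p)=Y(\zeta)+\big(u(\zeta)+\delta b(x')\big)^2+Z(x',\eta)+\epsilon\dist(p,\R t)^2+M\dist(x,U)^2 .
\]

\textbf{Step 1: (W1) holds with the set $C\cup\Omega$.}
On a face containing $\tau$, and on $\R^{V\setminus(C\cup\Omega)}$, we have $\eta=0$ and every term is nonnegative.
On the hyperplane $\eta=\delta u(\zeta)$, the first three terms add up to
\[
Y(\zeta)+u(\zeta)^2+\delta^2b(x')^2+P(x')+\eta^2\ge0,
\]
so $X$ has at most one negative eigenvalue.

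Now let $F$ be a face not containing $\tau$, and set $\delta=0$ for the moment.
The first three terms become $H(\zeta)+\ell(\zeta)^2+Z(x',\eta)$.
This is nonnegative at points of $\R^F$ with $x\in U$: use (M1) if $\eta=0$, use (M2) if $\eta\ne0$ and $\ell(\zeta)=0$, and use (M3) otherwise.
Since $t\notin\R^F$, the fourth term is positive definite on $\R^F$.
By Finsler's lemma, $X$ is then positive definite on $\R^F$ for large $M$.
It stays so for small $\delta>0$.
For each $\epsilon$, fix $M$ and $\delta\in(0,\epsilon]$ which work for all such $F$, and call the resulting form $X_\epsilon$.

\textbf{Step 2: Three limits.}
The following hold as $\epsilon\to0$.
In each case $x\in U$, so the term with $M$ vanishes.
\begin{enumerate}
\item[(i)] $X_\epsilon\to Z$ on $U\oplus\R^C$.
\item[(ii)] $X_\epsilon\big(\zeta-\ell(\zeta)y-\delta^{-1}u(\zeta)t\big)=Y(\zeta)+\epsilon\dist(\zeta-\ell(\zeta)y,\R t)^2\to Y(\zeta)$.
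\item[(iii)] For $\nu=e_\omega+\ell_\omega(x_*+\eta_*e_c)$, we have $X_\epsilon(\nu)\to H(e_\omega)=0$.
\end{enumerate}

\textbf{Step 3: (W2) holds for some $\epsilon$.}
Suppose not, and write $X_\epsilon=\sum_\alpha X_\epsilon^\alpha$ with every $X_\epsilon^\alpha$ being $(s+g,C\cup\Omega)$-small.
By Carath\'eodory's theorem, the number of terms can be taken independent of $\epsilon$.
By (i), (ii) and \eqref{eq:schur}, we may pass to a sequence $\epsilon\to0$ along which
\[
X_\epsilon^\alpha\to Q^\alpha\ \text{ on }(U\oplus\R^C)\cap\VV(\Delta),\qquad X_\epsilon^\alpha/\tau\to Y^\alpha\in\POS(K).
\]
Moreover $\sum Q^\alpha=Z$, and $Y-\sum Y^\alpha$ is a sum of squares.
As $Y$ is a witness, some $Y^\alpha$ is not $(s,\Omega)$-small.
Fix this $\alpha$.

Let $x\in U$ with $\supp x\subseteq\supp x_*$.
The vector $\nu-\ell_\omega\eta_*(x+e_c)$ lies in $e_\omega+\R^\tau$, so
\[
(X_\epsilon^\alpha/\tau)(e_\omega)\le X_\epsilon^\alpha\big(\nu-\ell_\omega\eta_*(x+e_c)\big).
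\]
Both $\nu$ and $x+e_c$ are supported on the face in (M3), and $X_\epsilon^\alpha(\nu)\to0$ by (iii).
In the limit,
\[
0<Y^\alpha(e_\omega)\le\ell_\omega^2\eta_*^2\,Q^\alpha(x+e_c).
\]
By (M4), $Q^\alpha$ has rank at least $g$ on $U$.
Taking $x=0$ shows that it is positive at the vertices of $C$.

Far enough along the sequence, $X_\epsilon^\alpha$ therefore has rank at least $g$ on $\tau$, its Schur complement has local rank at least $s$, and it is positive at every vertex of $C\cup\Omega$.
Its local rank is at least $s+g\ge2$, so it is not small.
This contradiction proves (1).

For (2), use the same argument with $Y=\ell=u=0$ and $s=0$, and omit (iii).
In Step 3, choose any $\alpha$ with $Q^\alpha(e_c)>0$.
\end{proof}

\subsection{Patterns}

We will build models from sequences of minimal nonfaces.

\begin{definition}[Pattern]
A \textbf{pattern} in a complex $\Lambda$ is a sequence of disjoint nonempty sets $\beta_1,\sigma_1,\dots,\beta_q,\sigma_q$ such that each $\beta_j\cup\sigma_j$ is a minimal nonface of $\lk_\Lambda(\beta_1\cup\dots\cup\beta_{j-1})$.
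Its \textbf{length} is $\sum_j|\beta_j|$.
\end{definition}

A pattern can be shortened by one, by moving a vertex from $\beta_q$ to $\sigma_q$, or by dropping the last pair if $|\beta_q|=1$.

\begin{lemma}\label{lem:pattern}
Let $i\ge2$, let $\Lambda$ be $(i-1)$-minimal, and let $a$ be a vertex.
Then $\Lambda$ has a pattern of length at least $i$ with $a\in\beta_1$.
\end{lemma}
\begin{proof}
For any complex $\Lambda$, let $\lambda(\Lambda)$ be its Leray number, the largest $n\ge0$ such that $\HH_{n-1}$ is nonzero on some induced subcomplex.
Mayer-Vietoris gives the standard inequality
\[
\lambda(\Lambda)\le\max\{\lambda(\Lambda-a),\ \lambda(\lk a)+1\}.
\]
We first show that every complex has a pattern of length at least $\lambda(\Lambda)$, by induction on the number of vertices.
If $\lambda(\Lambda)=0$, take the empty pattern.
Otherwise there is a minimal nonface $B$.
Applying the inequality to the vertices of $B$ in turn gives a face $\beta\subsetneq B$ with
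\[
\lambda\big((\lk\beta)-B\big)\ge\lambda(\Lambda)-|\beta|.
\]
Take a pattern in $(\lk\beta)-B$ by induction, and put the pair $\beta,B\setminus\beta$ in front of it if $\beta\ne\varnothing$.

In the situation of the lemma, $a$ is not a cone vertex, so it lies in a minimal nonface $B$.
By \eqref{eq:inj}, $\lambda(\lk a)\ge i-1$.
Treating the other vertices of $B$ as above gives a face $\beta\ni a$ with $\lambda((\lk\beta)-B)\ge i-|\beta|$, and we finish in the same way.
\end{proof}

\begin{lemma}[Existence of Models]\label{lem:models}
\leavevmode
\begin{enumerate}
\item[(A)] There is a model of rank $1$ relative to every nonempty $\Omega$.
\item[(B)] If $\Gamma$ is not chordal, there is a model of rank $2$ relative to $\varnothing$.
\item[(C)] Suppose that $v\in\tau$ has exactly one neighbor $w$ in $C$, and that $\HH_{i-1}(\lk_\Gamma v)\ne0$ with $i\ge2$.
Then there is a model of rank $i$ relative to $\varnothing$, and a model of rank $\max\{2,i-1\}$ relative to every nonempty $\Omega$.
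\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{The pattern.}
In case (A), $\Gamma$ is not a simplex, and we take a pattern in $\Gamma$ of length $n=1$.
In case (B), we take one of length $n=2$, using Lemma \ref{lem:pattern}.
In case (C), choose $W$ such that $(\lk_\Gamma v)[W]$ is $(i-1)$-minimal, and take a pattern of length $n\ge i$ in this complex.

List the vertices of $\beta_1,\beta_2,\dots$ in order as $v_1,\dots,v_n$.
Let $I=\{1,\dots,n+1\}$ in cases (A) and (B).
In case (C), let $I=\{0,\dots,n+1\}$ and $v_0=v$.
If in that case $\{v,a\}\in\Gamma_\Omega$ for some $a\in W$, we arrange that $v_1=a$.

Put $k=0$ if $\Omega=\varnothing$, or if we are in case (C) and there is no such $a$.
Otherwise let $k\le n+1$ be the largest index such that
\[
T=\{v_l:l\in I,\ l<k\}\in\Gamma_\Omega .
\]
Thus $k\in\{1,2\}$ in case (A), $k=0$ in case (B), and $k\ne1$ in case (C).

\textbf{Coordinates.}
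Let $s_j(x)$ be the average of $x$ on $\sigma_j$, and let $U$ consist of the vectors which are constant on each $\sigma_j$.
Define $\xi:\R^\tau\to\R^I$ by
\[
\xi_l=x_{v_l}+s_1+\dots+s_{j-1}\quad(v_l\in\beta_j),\qquad \xi_{n+1}=s_1+\dots+s_q,
\]
and $\xi_0=x_{v_0}$ in case (C).
This maps $U$ onto $\R^I$.
Let $t\in U$ have all $s_j=1/q$, all $\xi_l=1$, and all remaining coordinates equal to $1$.
Then $\supp t=\tau$.

For $v_l\in\beta_j$, let $G_l=(\beta_1\cup\dots\cup\beta_j\cup\sigma_j)\setminus\{v_l\}$, and let $G_{n+1}=\{v_1,\dots,v_n\}$.
In case (C), add $v_0$ to each of these sets.
They are faces of $\Gamma$, and $v_m\in G_l$ for $m<l$.
We need two observations.
\begin{enumerate}
\item[(a)] Let $x\in U$ with $\supp x\in\Gamma$.
Let $l$ be the first index with $x_{v_l}=0$, or $n+1$ if there is none.
Then $\xi_l(x)=0$.
Indeed, if some $s_j$ occurring in $\xi_l$ were nonzero, then $\supp x$ would contain a nonface from the pattern.
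\item[(b)] Let $l\ge1$.
A vector of $\R^I$ which is zero at $l$ and constant on the indices greater than $l$ equals $\xi(x)$ for some $x\in U$ supported on $G_l$.
To see this, let $s_j$ be that constant if $v_l\in\beta_j$, and solve for the $x_{v_m}$.
\end{enumerate}

\textbf{The form.}
Let $J=\{k+1,\dots,n+1\}$ if $k\le n-1$, and let $J=\{k\}$ if $k\ge n$.
Put $N=|J|$, and
\[
b=\frac1N\sum_{l\in J}\xi_l,\qquad
P=\frac{N-1}{N}\sum_{l\in J}(\xi_l-b)^2+\sum_{l\in I\setminus J}\gamma_l(\xi_l-b)^2,
\]
where $\gamma_l=2$ for $l\in\{0,k\}$ and $\gamma_l=1$ otherwise.
Then (M1) holds.
If some $\xi_l$ vanishes, then $P\ge b^2$.
This is Cauchy-Schwarz if $l\in J$ and $N\ge2$, and is immediate otherwise.
In that case $Z\ge(b-\eta)^2$, so (M2) follows from (a).

\textbf{Property (M3).}
Let $\Omega\neq\varnothing$.
If $\xi_k=1$ or $b=1$, then
\begin{equation}\label{eq:bounded}
Z\ge P-b^2\ge2(1-b)^2-b^2\ge-2 .
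\end{equation}
Consider $x\in U$ with $\supp x\in\Gamma_\Omega$.

If $k\ge1$, choose $y\in U$ with $\xi_l(y)=0$ for $l<k$ and $\xi_l(y)=1$ for $l\ge k$.
If $\supp x\not\supseteq T$, then by (a) some $\xi_l(x+y)$ vanishes, so $Z(x+y,\eta)\ge0$.
If $\supp x\supseteq T$, then (a) and the maximality of $k$ give $\xi_k(x+y)=1$, so \eqref{eq:bounded} applies.
The indicator vector of $T$, with $\eta=1$, gives the value $-1$.

If $k=0$, we are in case (C), and we take $y=t$.
Either $x_v=0$, so that $\xi_0(x+y)=1$, or $x$ vanishes on $W$, so that $b(x+y)=1$.
Again \eqref{eq:bounded} applies, and $(x,\eta)=(0,1)$ gives the value $-1$.

A quadratic function which is bounded below on a finite union of subspaces attains its minimum there.
So (M3) holds, and $\supp x_*\supseteq T$ if $k\ge1$.

\textbf{Property (M4).}
Let $Q$ satisfy the hypotheses, and put $\theta=Q(e_c)>0$.
On $U$, the form $Q$ is PSD and vanishes wherever $\xi$ is constant.
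So there are Euclidean vectors $f_l$, $l\in I$, with
\[
\sum_lf_l=0,\qquad Q(x)=\Big\|\sum_l\xi_l(x)f_l\Big\|^2\quad(x\in U).
\]
The rank of $Q$ on $U$ is the dimension of their span.

For $l\ge1$ with $l\ne k$, use (b) to choose $z_l\in U$ supported on $G_l$ with
\[
\xi_m(z_l)=\begin{cases}0&\text{if }m=l,\\ N/(N-1)&\text{if $m\ne l$ and }l,m\in J,\\ 1&\text{otherwise.}\end{cases}
\]
Then $b(z_l)=P(z_l)=1$, so $Z(z_l,1)=0$.
Choosing $c_l\in C$ with $G_l+c_l\in\Delta$, we get $Q(z_l+e_{c_l})=0$.
Hence the vector $p_l=\sum_m\xi_m(z_l)f_m$ has $\|p_l\|^2=\theta$.
Also $p_l=-f_l$ for $l\notin J$, and $\sum_{l\in J}p_l=0$ if $N\ge2$.

In case (A) we have found a nonzero vector.
In case (B) we have found three vectors of equal positive length with sum zero, and these span a plane.
This settles those cases.

In case (C), every $c_l$ is $w$.
Therefore
\begin{equation}\label{eq:offset}
\langle f_m,p_l\rangle=-Q(e_{v_m},e_w)\qquad(m<l),
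\end{equation}
which does not depend on $l$.
Let $E_l$ be the span of $f_0,\dots,f_{l-1}$.
If $k\ge1$, then $v\in\supp x_*$, so $c=w$, and we claim that $p_l\notin E_{\min(l,k)}$.
Otherwise $Q(z_l-x)=0$ for some $x$ supported on $T\cap G_l$.
Then $Q(x+e_w)=0$, against the hypothesis.
In particular $f_l\notin E_l$ for $1\le l<k$, so $\dim E_k\ge k-1$.

If $k=n+1$, the rank is thus at least $n$.
If $k=n$, it is again at least $n$, because $p_{n+1}\notin E_n$.

Finally, let $k\le n-1$.
By \eqref{eq:offset} and $\sum_{l\in J}p_l=0$, the vectors $p_l$ with $l\in J$ are orthogonal to $E_{k+1}$.
For $m\in J$, we have $p_m\equiv-\frac{N}{N-1}f_m$ modulo $E_{k+1}$.
So for $m<l$ in $J$, the product $\langle p_m,p_l\rangle=g_m$ depends only on $m$.
Pairing $p_m$ with $\sum_{l\in J}p_l=0$ gives
\[
\theta+g_{k+1}+\dots+g_{m-1}+(n+1-m)g_m=0\qquad(k<m\le n).
\]
This triangular system has the unique solution $g_m=-\theta/(N-1)$.
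So the $p_l$ with $l\in J$ form a regular simplex, and span a space of dimension $n-k$ orthogonal to $E_{k+1}$.
If $k=0$, the rank is at least $n$.
If $2\le k\le n-1$, it is at least $(k-1)+(n-k)=n-1\ge2$.
\end{proof}

\section{Arbitrary Complexes}

It remains to find a set $C$ and a face $\tau$ to which the previous section applies.

\subsection{Splitting a Homology Class}

The next lemma is a consequence of the spectral sequence of Kalai and Meshulam \cite[Proposition 2.1]{KM}.
We prove it with a cubical version of their construction, since we will need the chain complex again.

\begin{lemma}[Kalai-Meshulam]\label{lem:km}
Let $L\subseteq D$ be complexes with $\varnothing\in L$ and $H_n(D,L)\ne0$.
Then there are $\tau\in D\setminus L$ and $i,j\ge0$ with $i+j=n$ such that $\HH_{i-1}(L[\tau])\ne0$ and $\HH_{j-1}(\lk_D\tau)\ne0$.
\end{lemma}
\begin{proof}
Let $A$ be the chain complex with basis $\mathsf a,\mathsf b$ in degree $1$ and $\mathsf t,\mathsf o$ in degree $0$, where $\partial\mathsf a=\mathsf t$ and $\partial\mathsf b=\mathsf t-\mathsf o$.
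A basis element of $A^{\otimes V(D)}$ is a triple $\sigma\subseteq\tau\subseteq\rho$, with the factor $\mathsf a$ on $\sigma$, $\mathsf t$ on $\tau\setminus\sigma$, $\mathsf b$ on $\rho\setminus\tau$, and $\mathsf o$ elsewhere.
Let $\CC$ be the span of the triples with $\rho\in D$, modulo those with $\sigma\in L$, with all degrees lowered by one.

The substitution $\mathsf b\mapsto0$, $\mathsf t\mapsto\mathsf o$ maps $\CC$ to the simplicial chain complex of $(D,L)$.
It induces an isomorphism on homology.
To see this, filter by $|\sigma|$, and replace the basis vector $\mathsf t$ by $\mathsf t-\mathsf o$.
The piece with fixed $\sigma$ is then a direct sum, over the faces $\rho'$ of $\lk_D\sigma$, of the complexes $(\mathsf b\mapsto\mathsf t-\mathsf o)^{\otimes\rho'}$.
These are acyclic unless $\rho'=\varnothing$.

The differential never shrinks $\tau$, so we can also filter by $|\tau|$.
The piece $\CC_\tau$ with fixed $\tau$ is zero unless $\tau\in D\setminus L$.
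In that case it is the tensor product of the chain complex of $(2^\tau,L[\tau])$ and the shifted augmented chain complex of $\lk_D\tau$.
Hence
\begin{equation}\label{eq:kunneth}
H_n(\CC_\tau)=\bigoplus_{i+j=n}\HH_{i-1}(L[\tau])\otimes\HH_{j-1}(\lk_D\tau),
\end{equation}
and one of these groups must be nonzero.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\Delta$ be $d$-minimal with $d\ge2$.
For each of the following statements, there are a connected dominating set $C$ and a face $\tau\subseteq V\setminus C$ with $\tau\notin L_C$ for which it holds.
Here $\Gamma=L_C[\tau]$ and $K=\lk\tau$.
\begin{enumerate}
\item Some $v\in\tau$ has exactly one neighbor in $C$, and $\HH_{i-1}(\lk_\Gamma v)$ and $\HH_{j-1}(K)$ are nonzero for some $i,j\ge0$ with $i+j=d-1$.
\item At least one of $\Gamma$ and $K$ is not chordal.
\end{enumerate}
\end{lemma}
\begin{proof}
Grow a connected set $C$ one vertex at a time, and stop as soon as it is dominating.
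Let $w$ be the last vertex added.
Then some $v\notin C$ has $w$ as its only neighbor in $C$.

(1) By \eqref{eq:inj} and excision, $H_{d-1}\big((\lk v)-w,\lk\{v,w\}\big)\cong\HH_{d-1}(\lk v)\ne0$.
Let $\tau_0$ be the face given by Lemma \ref{lem:km} for this pair, and put $\tau=\tau_0+v$.
Since $w$ is the only neighbor of $v$ in $C$, the face $\tau$ avoids $C$, is not in $L_C$, and has $\lk_\Gamma v=(\lk\{v,w\})[\tau_0]$.
The link of $\tau_0$ in $(\lk v)-w$ is $K$.
This proves (1).

(2) Let $\St C$ be the union of the closed stars of the vertices of $C$.
The link of $v$ in $\St C$ is a cone with apex $w$.
So by \eqref{eq:inj}, the map $\HH_d(\St C)\to\HH_d(\Delta)$ is zero, and
\[
H_d(\Delta-C,L_C)=H_d(\Delta,\St C)\ne0 .
\]
Now replace $C$ by a maximal connected dominating set for which this group is nonzero.
Let $\CC$ be the complex above for $D=\Delta-C$ and $L=L_C$, and let $W=V\setminus C$.
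Note that $\lk_D\tau=\lk_\Delta\tau$ for $\tau\in D\setminus L$.

Suppose that (2) fails for every $\tau\in D\setminus L$.
Then only terms with $i,j\le1$ occur in \eqref{eq:kunneth}, so $H_{d+1}(\CC_\tau)=0$ for all $\tau$.
Also $H_d(\CC_W)=0$, because only $j=0$ can occur for $\tau=W$.

For $a\in W$, let $\CC^a$ be the subcomplex spanned by the triples with $a\in\tau$.
In $\CC/\CC^a$, the factor at $a$ is spanned by $\mathsf b$ and $\mathsf o$, with $\partial\mathsf b=-\mathsf o$.
Repeat the filtration by $|\sigma|$, changing basis in the other factors.
The piece with fixed $\sigma$ is now acyclic if $\sigma+a\in D$, and has the same homology as before otherwise.
Hence
\[
H_d(\CC/\CC^a)\cong H_d(D-a,L_{C+a})=0,
\]
by maximality, as $C+a$ is connected and dominating.

If $\mathcal A$ and $\mathcal B$ are intersections of some of the $\CC^a$, there is an exact sequence
\[
0\to\CC/(\mathcal A\cap\mathcal B)\to\CC/\mathcal A\oplus\CC/\mathcal B\to\CC/(\mathcal A+\mathcal B)\to0 .
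\]
The last complex is filtered by pieces $\CC_\tau$, so its $H_{d+1}$ vanishes.
By induction, $H_d(\CC/\bigcap_a\CC^a)=0$.
But $\bigcap_a\CC^a=\CC_W$, so $H_d(\CC)=0$, a contradiction.
\end{proof}

\subsection{The Linear Bound}

Theorem \ref{thm:main} follows from Lemma \ref{lem:witness}(1) and the next statement.

\begin{thm}
If $d\ge1$ and $\HH_d$ is nonzero on some induced subcomplex of $\Delta$, then $\Delta$ has a witness of order at least $(d+2)/3$.
\end{thm}
\begin{proof}
We use induction on $d$.
By Lemma \ref{lem:witness}, we may assume that $\Delta$ is $d$-minimal and that all witnesses are normalized.
The case $d=1$ is Corollary \ref{cor:base}.

For $d\in\{2,3\}$, we need a witness of order $2$.
Apply Lemma \ref{lem:split}(2).
If $\Gamma$ is not chordal, use Lemmas \ref{lem:models}(B) and \ref{lem:glue}(2).
If $K$ is not chordal, it has a witness of order $1$, and we use Lemmas \ref{lem:models}(A) and \ref{lem:glue}(1).

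For $d\ge4$, apply Lemma \ref{lem:split}(1).
If $j\le1$, then $i\ge d-2\ge2$.
Lemmas \ref{lem:models}(C) and \ref{lem:glue}(2) then give a witness of order $i\ge d-2\ge(d+2)/3$.

If $j\ge2$, then by induction $K$ has a witness $(Y,\Omega)$ of order $s\ge(j+1)/3$.
Lemma \ref{lem:models} gives a model relative to $\Omega$ of rank $g=1$ if $i\le1$, and of rank $g=\max\{2,i-1\}$ if $i\ge2$.
In all cases $g\ge(i+2)/3$.
By Lemma \ref{lem:glue}(1), $\Delta$ has a witness of order
\[
s+g\ge\frac{i+j+3}{3}=\frac{d+2}{3}.\qedhere
\]
\end{proof}

\end{document}
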